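\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\myheader}[1]{\bigskip\noindent\textbf{#1.}~~}

\title{\bfseries Ascending Cost Sharing over Combinatorial Domains:\\
A Short Proof and a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birmpas, Markakis and Sch\"afer designed an ascending mechanism for sharing the
cost of several items among $n$ players. For symmetric submodular valuations and
$\alpha$-average-decreasing costs, they proved that it runs in polynomial time
and is weakly group-strategyproof, $\alpha$-budget-balanced and
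$2\alpha^3H_n$-approximate for the social cost. We give a short, self-contained
proof of this theorem, for the same mechanism and under the same hypotheses. It
rests on one structural lemma and one inequality on prices. The shorter argument
also lowers the approximation factor to $\alpha H_n$, which is asymptotically
tight for this mechanism for every fixed~$\alpha$.
\end{abstract}

\section{Introduction}

A provider of shared services has to decide who may use each service and who pays
for it, without knowing what the services are worth to the users. Ideally, no
group of users should profit from lying, the payments should match the cost, and
the outcome should be nearly efficient. With a single service, a classical way to
approach these goals is to raise the price whenever a user drops out. With several
services this is more delicate, because a change in one price affects the demand
for the others.

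Birmpas, Markakis and Sch\"afer~\cite{BMS19} showed that ascending prices still
work if the valuations are symmetric and submodular. Their main result
\cite[Theorem~3.4]{BMS19} concerns the \emph{Iterative Ascending Cost Sharing
Mechanism} (IACSM). It assumes that enlarging a set of users never multiplies its
average cost by more than $\alpha$. It concludes that IACSM is polynomial-time,
weakly group-strategyproof, $\alpha$-budget-balanced and
$2\alpha^3H_n$-approximate, where $H_n=\sum_{r=1}^n 1/r$.

\myheader{Our Contributions}
We give a simpler proof of the whole theorem, with $\alpha H_n$ in place of
$2\alpha^3H_n$. It uses no outside results. The savings come from three places.
\begin{itemize}
\item \emph{One price inequality gives both budget balance and efficiency.}
The analysis in \cite{BMS19} bounds a price by the average cost of all active
players. That set is unrelated to the optimum, so the bound must then be
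transferred. This takes a lemma comparing the costs of arbitrary sets, auxiliary
sets of matching size, and a charging scheme with two cases. We instead bound the
price by the average cost of those active players \emph{who receive the item in
the optimum}. The transfer disappears, and so does the factor $2\alpha^2$ that it
loses.

\item \emph{Demand has a closed form.} Whether a player wants an item depends only
on its price and on its rank among the prices. This gives the running time at
once. It also shows in a few lines that the price of an assigned item is frozen,
which is the only structural lemma we need. The traces of \cite{BMS19} and the
description of the final sets of users play no role.

\item \emph{One comparison rules out coalitions.} Where a truthful and a
manipulated run first differ, a symmetric rule picks out a member of the coalition.
The bundle she obtains by lying is available to her in the truthful run at no
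higher price.
\end{itemize}
A one-item example in Section~\ref{sec:dis}, which is not part of the proof, shows
that $\alpha H_n$ is the right asymptotic answer for IACSM.

\myheader{Related Work}
Ascending cost sharing mechanisms for one service are due to Moulin~\cite{M99} and
Moulin and Shenker~\cite{MS01}. Mehta, Roughgarden and Sundararajan~\cite{MRS09}
extended them to acyclic mechanisms, which are weakly group-strategyproof and allow
several levels of service. Roughgarden and Sundararajan~\cite{RS09} introduced the
social cost objective. They bounded it through \emph{summability}, that is, by
adding up the cost shares of the members of a set as they are removed one at a
time. Our harmonic sum is their idea, applied to each item. Dobzinski
et al.~\cite{DMRS18} showed that a factor $\Omega(\log n)$ is unavoidable for
truthful budget-balanced mechanisms, already for one item of constant cost. The
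combinatorial model comes from Dobzinski and Ovadia~\cite{DO17}, who studied it
with a VCG-based mechanism.

The closest work is \cite{BMS19}, and we know of no independent proof of its
theorem.\footnote{Statement numbers and comparisons refer to the arXiv version.
There is also a journal version~\cite{BMS22}, whose full text we have not
consulted.} Besides the mechanism, we owe to it the fact that assigned bundles are
nested (its Lemma~3.2, which underlies our Lemma~\ref{lem:freeze}), the budget
balance calculation, and the first step of the social cost estimate. Its incentive
proof also looks at the first difference between two runs. That device is standard
for ascending mechanisms; see, e.g., Li~\cite{L17}.

\section{Definitions and Notation}

Let $N=\{1,\dots,n\}$ be the players and $M=\{1,\dots,m\}$ the items. Player $i$
has a private non-decreasing valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. Valuations
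are \emph{symmetric submodular}: $v_i(S)$ depends only on $|S|$, and the marginal
value $\delta_i(r)$ of an $r$-th item is non-increasing in $r$. Item $j$ has a
public non-decreasing cost function $c_j:2^N\to\mathbb{R}_{\ge0}$, with the usual
normalization $c_j(\emptyset)=0$. All functions are accessed by value queries.

An \emph{allocation} $A$ gives each player $i$ a bundle $A_i\subseteq M$, and
bundles may overlap. Writing $T_j=\{i: j\in A_i\}$, its \emph{cost} and its
\emph{social cost} are
\[
C(A)=\sum_{j\in M}c_j(T_j),\qquad
\pi(A)=C(A)+\sum_{i\in N}\big[v_i(M)-v_i(A_i)\big].
\]
A \emph{mechanism} maps declared valuations, from the same class, to an allocation
$A$ and payments $(p_i)_{i\in N}$. The utility of player $i$ is
$u_i=v_i(A_i)-p_i$. We consider the following properties, of which the first three
refer to truthful declarations.
\begin{itemize}
\item \textbf{Individual rationality (IR) and no positive transfers (NPT):}
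$u_i\ge0$ and $p_i\ge0$, respectively, for all $i$.
\item \textbf{$\beta$-budget balance:} $C(A)\le\sum_i p_i\le\beta\, C(A)$.
\item \textbf{$\rho$-approximation:} $\pi(A)\le\rho\,\pi(A^*)$ for every
allocation $A^*$.
\item \textbf{Weak group-strategyproofness (WGSP):} whatever the others declare,
no non-empty coalition has a joint declaration under which each of its members has
strictly higher utility than when the coalition tells the truth.
\end{itemize}

\section{The Iterative Ascending Cost Sharing Mechanism}

\subsection{Definition of IACSM}

Given item prices $q=(q_j)_{j\in M}$, write $q(S)=\sum_{j\in S}q_j$. List the items
as $j_1,\dots,j_m$ by increasing price, breaking ties by index. We call $r$ the
\emph{rank} of $j_r$, and each set $\{j_1,\dots,j_r\}$ with $0\le r\le m$ a
\emph{prefix}. By symmetry, a prefix maximizes $v_i(S)-q(S)$ among the bundles of
its size, so some prefix maximizes it among all bundles. The longest such prefix is
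the \emph{demand} $D_i$ of player $i$.

The mechanism keeps a set $X$ of \emph{active} players and, for each item $j$, a
set $T_j$ of tentative users and a price $q_j$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Mechanism IACSM} \cite{BMS19}.
Start with $X=N$, and with $T_j=N$ and $q_j=c_j(N)/n$ for all $j$.
While $X\neq\emptyset$:
\begin{enumerate}
\item Compute the demands of the active players from their declared valuations.
\item Select the $i\in X$ for which $(|D_i|,i)$ is lexicographically smallest.
Assign her $A_i=D_i$ and remove her from $X$. We say that $i$ \emph{leaves}.
\item For each $j\notin A_i$, remove $i$ from $T_j$ and, if $T_j\ne\emptyset$, set
$q_j\leftarrow\max\{q_j,\;c_j(T_j)/|T_j|\}$.
\end{enumerate}
Output $A$ and the payments $p_i=q(A_i)$ at the final prices.
\end{minipage}}
\end{center}

This is Algorithm~1 of \cite{BMS19}, with its cost shares and tie-breaking rules
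written in. By construction, prices never fall, the sets $T_j$ only shrink and
always contain $X$, and at the end $T_j=\{i:j\in A_i\}$.

\subsection{One Structural Property}

Extending a prefix by the item $j_r$ changes the utility of player $i$ by
$\delta_i(r)-q_{j_r}$. This quantity is non-increasing in $r$, so
\begin{equation}\label{eq:demand}
D_i=\{\,j_r : q_{j_r}\le\delta_i(r)\,\}.
\end{equation}

\begin{lemma}\label{lem:freeze}
Once an item is assigned to a player, its price never changes.
\end{lemma}

\begin{proof}
Let $B$ be the bundle assigned in some iteration. Demands are prefixes and $B$ is
the shortest, so every active player demands all items of $B$. Step~3 changes no
price inside the prefix $B$ and lowers none outside it. Hence each item of $B$
keeps both its price and its rank. By~\eqref{eq:demand}, every remaining player
still demands it in the next iteration. It therefore lies in the next assigned
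bundle, and the claim follows by induction.
\end{proof}

Consider a truthful run, and let $q^i$ be the prices at the start of the iteration
in which $i$ leaves. Lemma~\ref{lem:freeze} gives $p_i=q^i(A_i)$. Since $A_i$ is
her demand at these prices,
\begin{equation}\label{eq:utility}
u_i\ \ge\ v_i(S)-q^i(S)\qquad\text{for every } S\subseteq M.
\end{equation}

\subsection{Main Result}

\begin{definition}[\cite{BMS19}]
Let $\alpha\ge1$. A cost function $c$ is \emph{$\alpha$-average-decreasing} if
$c(T)/|T|\le\alpha\,c(S)/|S|$ whenever $\emptyset\ne S\subseteq T\subseteq N$.
\end{definition}

\begin{theorem}\label{thm:main}
For symmetric submodular valuations and $\alpha$-average-decreasing cost functions,
IACSM is a polynomial-time mechanism that satisfies IR, NPT and WGSP. It is
$\alpha$-budget-balanced and $\alpha H_n$-approximate.
\end{theorem}

Since $\alpha\le2\alpha^3$, this contains \cite[Theorem~3.4]{BMS19}. The case
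$\alpha=1$ extends \cite[Corollary~3.5]{BMS19}, where the costs are required to be
symmetric and submodular.

\begin{corollary}
For symmetric submodular valuations and $1$-average-decreasing cost functions,
IACSM is exactly budget-balanced and $H_n$-approximate.
\end{corollary}

We now verify the assertions of Theorem~\ref{thm:main} in order.

\subsection{Computational Efficiency}

There are $n$ iterations. Each one sorts $m$ prices, finds all demands
from~\eqref{eq:demand} with at most $nm$ comparisons, and evaluates at most $m$
costs.

\subsection{IR, NPT and WGSP}

Prices are non-negative, which gives NPT. Taking $S=\emptyset$
in~\eqref{eq:utility} gives IR.

\begin{lemma}
IACSM is weakly group-strategyproof.
\end{lemma}

\begin{proof}
Compare the truthful run with a run in which a coalition $Q$ deviates. (The
declarations outside $Q$ may be regarded as true.) If the runs select the same
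player and bundle in every iteration, nobody gains. Otherwise, consider the first
iteration in which they differ. Both runs enter it with the same active players and
the same prices $q$. Say the truthful run assigns $B$ to $i$, and the deviating run
assigns $B'$ to $i'$.

Let $k$ be the player in the lexicographic minimum of $(|B|,i)$ and $(|B'|,i')$.
If $k$ had the same demand in both runs, Step~2 would select her with that demand
in both. Hence $k\in Q$.

Let $S$ be the bundle that $k$ receives in the deviating run. She pays at least
$q(S)$ for it, because prices never fall. In the truthful run, $q^k(S)=q(S)$.
Indeed, either $k=i$ and $q^k=q$, or else $S=B'$ is a prefix no longer than $B$,
and its prices are frozen by Lemma~\ref{lem:freeze}. By~\eqref{eq:utility}, the
truthful utility of $k$ is at least $v_k(S)-q(S)$, so she does not
gain.\footnote{Admitting false declarations that are not symmetric submodular would
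not help $Q$. Then $B'$ need not be a prefix, and if $k\ne i$ we
apply~\eqref{eq:utility} to the prefix of size $|B'|$ instead. It lies in $B$, has
the same true value as $B'$, and costs at most $q(B')$.}
\end{proof}

\subsection{Budget Balance and Social Cost Approximation}

The price $q_j$ is the largest average cost of a non-empty set that has served as
$T_j$ so far. All these sets contain the current $T_j$. Hence, at the start of each
iteration and at termination,
\begin{equation}\label{eq:price}
\frac{c_j(T_j)}{|T_j|}\ \le\ q_j\ \le\ \alpha\,\frac{c_j(S)}{|S|}
\qquad\text{whenever }\emptyset\ne S\subseteq T_j .
\end{equation}
The two remaining guarantees come from two choices of $S$.

\begin{lemma}
IACSM is $\alpha$-budget-balanced and $\alpha H_n$-approximate.
\end{lemma}

\begin{proof}
At termination, item $j$ collects $|T_j|\,q_j$. By~\eqref{eq:price} with $S=T_j$,
this lies between $c_j(T_j)$ and $\alpha\,c_j(T_j)$; if $T_j=\emptyset$, all three
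quantities vanish. Summing over $j$ gives $C(A)\le\sum_ip_i\le\alpha\,C(A)$.

Now let $A^*$ be any allocation, with $T_j^*=\{i:j\in A_i^*\}$. When the $r$-th
last member $i$ of $T_j^*$ is about to leave, the set $S=T_j^*\cap X$ has $r$
elements and is contained in $T_j$. So~\eqref{eq:price} and the monotonicity of
$c_j$ give $q^i_j\le\alpha\,c_j(T_j^*)/r$. Summing over $r$ and $j$,
\[
\sum_{i\in N}q^i(A_i^*)=\sum_{j\in M}\sum_{i\in T_j^*}q_j^i\le\alpha H_n\,C(A^*).
\]
Using first $C(A)\le\sum_ip_i$ and then~\eqref{eq:utility}, we conclude that
\[
\pi(A)\le\sum_{i\in N}\big[v_i(M)-u_i\big]
\le\sum_{i\in N}\big[v_i(M)-v_i(A_i^*)\big]+\sum_{i\in N}q^i(A_i^*)
\le\alpha H_n\,\pi(A^*),
\]
where the last step also uses $v_i(M)\ge v_i(A_i^*)$ and $\alpha H_n\ge1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:dis}

The proof keeps the two main hypotheses apart. Symmetry and submodularity make
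demands prefixes of the form~\eqref{eq:demand}, which settles the running time and
the incentives for arbitrary costs. The parameter $\alpha$ enters only
through~\eqref{eq:price}. The one factor of $\alpha$ that remains in the social
cost bound cannot be removed by a better analysis.

\begin{proposition}
For each fixed $\alpha\ge1$, there are one-item instances with an
$\alpha$-average-decreasing cost function on which the social cost of IACSM is at
least $(1-o(1))\,\alpha H_n$ times the optimum, as $n\to\infty$.
\end{proposition}

\begin{proof}
For non-empty $S$, let $c(S)=\alpha$ if $1\in S$, and $c(S)=1$ otherwise. This
function is non-decreasing, and $c(T)/|T|\le\alpha/|S|\le\alpha\,c(S)/|S|$ for
$\emptyset\ne S\subseteq T$. Let $n\ge2$ and $r=\lceil\ln n\rceil$. Player $i$
values the empty bundle at $0$, and the item at $\alpha/r$ if $i\le r$ and at
$\alpha/(i+1)$ if $i>r$.

When the tentative users are $1,\dots,k$, the price is $\alpha/k$. If $k>r$, then
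player $k$ is the only one of them with empty demand, and she leaves. If $k=r$,
they all accept. The social cost of IACSM is therefore
$\alpha(1+H_{n+1}-H_{r+1})=(1-o(1))\,\alpha H_n$. Serving everybody except
player~$1$ has social cost $1+\alpha/r=1+o(1)$.
\end{proof}

This lower bound concerns IACSM only, and other mechanisms may depend more mildly
on $\alpha$. We also leave open the question, raised in \cite{BMS19}, of going
beyond symmetric submodular valuations. Without symmetry, the demands of different
players need not be nested, and the proof of Lemma~\ref{lem:freeze} fails at its
first step.

\begin{thebibliography}{9}

\bibitem{BMS19}
G.~Birmpas, E.~Markakis and G.~Sch\"afer.
Cost sharing over combinatorial domains: Complement-free cost functions and beyond.
arXiv:1910.06384, 2019. Conference version in \emph{Proc.\ 27th European Symposium
on Algorithms (ESA)}, 2019.

\bibitem{BMS22}
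G.~Birmpas, E.~Markakis and G.~Sch\"afer.
Cost sharing over combinatorial domains.
\emph{ACM Transactions on Economics and Computation}, 10(1):4:1--4:26, 2022.

\bibitem{DMRS18}
S.~Dobzinski, A.~Mehta, T.~Roughgarden and M.~Sundararajan.
Is Shapley cost sharing optimal?
\emph{Games and Economic Behavior}, 108:130--138, 2018.

\bibitem{DO17}
S.~Dobzinski and S.~Ovadia.
Combinatorial cost sharing.
In \emph{Proc.\ ACM Conference on Economics and Computation (EC)}, 2017.
arXiv:1704.08480.

\bibitem{L17}
S.~Li.
Obviously strategy-proof mechanisms.
\emph{American Economic Review}, 107(11):3257--3287, 2017.

\bibitem{MRS09}
A.~Mehta, T.~Roughgarden and M.~Sundararajan.
Beyond Moulin mechanisms.
\emph{Games and Economic Behavior}, 67:125--155, 2009.

\bibitem{M99}
H.~Moulin.
Incremental cost sharing: Characterization by coalition strategy-proofness.
\emph{Social Choice and Welfare}, 16(2):279--320, 1999.

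\bibitem{MS01}
H.~Moulin and S.~Shenker.
Strategyproof sharing of submodular costs: Budget balance versus efficiency.
\emph{Economic Theory}, 18(3):511--533, 2001.

\bibitem{RS09}
T.~Roughgarden and M.~Sundararajan.
Quantifying inefficiency in cost-sharing mechanisms.
\emph{Journal of the ACM}, 56(4), 2009.

\end{thebibliography}

\end{document}
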